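\documentclass[a4paper,1p,number,sort&compress,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\rmd}{\mskip2mu{\rm d}\mskip1mu}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\Capa}{cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defi}{Definition}
\newdefinition{example}{Example}

\begin{document}

\begin{frontmatter}

\title{On existence conditions for periodic billiard trajectories inside ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Cayley conditions decide whether $n-1$ given confocal quadrics are the caustics of a periodic billiard trajectory inside an ellipsoid of $\Rset^n$. They do not say whether such quadrics exist. Ram\'{\i}rez-Ros settled this question in any dimension for the minimal elliptic period and one of the $2^{n-1}$ caustic types. We settle it for all elliptic periods and all caustic types by means of a single interpolation polynomial. We also give a necessary and sufficient condition, made of $n-1$ inequalities, for the existence of trajectories with any prescribed caustic type and frequency, rational or not. It follows that the elliptic periods of each caustic type form a ray of integers, and that flattening an ellipsoid never destroys a frequency. We obtain optimal bounds on the shape of the ellipsoid.
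\end{abstract}

\begin{keyword}
billiard \sep periodic trajectory \sep Cayley condition \sep frequency map \sep equilibrium measure
\MSC 37J35 \sep 37C83 \sep 70H06 \sep 41A50 \sep 30C85
\end{keyword}

\end{frontmatter}

\section{Introduction}

The billiard inside an ellipsoid of $\Rset^n$ is completely integrable. Each trajectory stays tangent to $n-1$ confocal quadrics, its \emph{caustics}, and the trajectories with the same caustics are either all periodic or all non-periodic. Dragovi\'{c} and Radnovi\'{c}~\cite{DR1998} characterized the caustics of periodic trajectories by algebraic equations, the \emph{generalized Cayley conditions}.

A solution of these equations gives a trajectory only if it is real and lies in the right intervals. This leaves the following question, studied in~\cite{CR2011,RR2014}. Which ellipsoids have nonsingular periodic trajectories with a given caustic type and a given period, or with given winding numbers?

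Ram\'{\i}rez-Ros~\cite{RR2014} gave an answer valid in every dimension for one particular caustic type and the minimal elliptic period $m=n$. If $a_1,\ldots,a_n$ are the squared semiaxes, then those trajectories exist if and only if $t^n-\prod_k(t-a_k)$ has only real and simple roots. He also solved several cases with $n\le 3$ and $m\le 4$. Casas and Ram\'{\i}rez-Ros~\cite{CR2011} had computed numerically the regions of existence for $n=3$ and had given some criteria in that dimension. They observed that rounder ellipsoids have poorer dynamics.

Later, Dragovi\'{c} and Radnovi\'{c}~\cite{DR2019} linked the problem with extremal polynomials on several intervals and proved the three conjectures of~\cite{RR2014}. They showed that there is at most one set of caustics with given type and frequency, a fact related to the uniqueness theorem of Peherstorfer and Schiefermayr~\cite{PS1999}. They also studied the period $n+1$ and catalogued the periods up to six for $n=3$. The possible winding numbers were enumerated in~\cite{ADR}. Dragovi\'{c} and Shramchenko~\cite{DS} described how the caustics of an existing periodic trajectory move when the ellipsoid is deformed. To our knowledge, no existence criterion for general periods and types was known for $n\ge3$. We give such criteria here.

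Let us illustrate the first one with the ellipsoid $x^2/a+y^2/b+z^2/c=1$, where $0<c<b<a$. Consider the caustic type EH1, which consists of an ellipsoid and a hyperboloid of one sheet. There are trajectories of this type with elliptic period $m\ge3$ if and only if some real polynomial $T$ of degree at most $m$ satisfies
\[
\max_{[0,1/a]}|T|\le 1,\quad T(1/a)=T(1/b)=1,\quad T(1/c)=-1,\quad
\max_{[1/a,1/b]}T>1,\quad \min_{[1/b,1/c]}T<-1 .
\]
For the other three types, only the signs of $T(1/b)$ and $T(1/c)$ change. Moreover, it is enough to test one interpolation polynomial, and this polynomial also gives the caustics.

Our results hold for every $n\ge2$ and every caustic type.
\begin{itemize}
\item
Theorem~\ref{thm:Main} is the general form of the above criterion. The theorem of Ram\'{\i}rez-Ros is the case $m=n$ for his caustic type. As a consequence, if the elliptic period $m$ occurs, then all larger ones occur with the same type.
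\item
Theorem~\ref{thm:General} determines the ellipsoids that have trajectories with any prescribed frequency, and hence with any prescribed winding numbers. They form an open cell, which is preserved when the ratios $a_{k+1}/a_k$ increase. This proves the principle observed in~\cite{CR2011}, in all dimensions. Membership is decided by $n-1$ inequalities.
\item
Corollaries~\ref{cor:Bounds} and~\ref{cor:PeriodBounds} give optimal explicit bounds. For instance, a nonsingular trajectory with elliptic period $m$ can exist only if
\[
\frac{a_n}{a_1}>\frac{\cos^2(\pi/2m)}{\cos^2\big((n-1)\pi/2m\big)},
\]
and this constant is the best possible for all $m\ge n$.
\end{itemize}
The inequalities of Theorem~\ref{thm:General} are defined recursively, through equilibrium measures of fewer than $n$ intervals. We do not obtain a closed formula for them.

The article is organized as follows. Section~\ref{sec:Preliminaries} collects the known facts that we use. In Section~\ref{sec:Range} we prove a monotonicity property of the range of the frequency map. The polynomial criterion is established in Section~\ref{sec:Polynomial}, and it is made explicit for minimal periods in Section~\ref{sec:Minimal}. Arbitrary frequencies are treated in Section~\ref{sec:General}. Section~\ref{sec:Low} is devoted to ellipses and triaxial ellipsoids.

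\section{Preliminaries}
\label{sec:Preliminaries}

Let $n\ge2$ and $a_0:=0<a_1<\cdots<a_n$. The billiard table is the ellipsoid $Q=Q_0$ of the confocal family
\[
Q_\lambda=\Big\{x\in\Rset^n:\sum_{i=1}^n\frac{x_i^2}{a_i-\lambda}=1\Big\}.
\]
A trajectory is \emph{nonsingular} if its caustic parameters $\lambda_1<\cdots<\lambda_{n-1}$ are distinct and different from all the $a_i$. All trajectories in this paper are nonsingular. An increasing sequence is formed by the caustic parameters of some trajectory if and only if $\lambda_k\in(a_{k-1},a_k)\cup(a_k,a_{k+1})$ for all $k$; see~\cite{Knorrer1980,Audin1994}. The \emph{caustic type} $\varsigma$ is defined by $\lambda_k\in(a_{\varsigma_k},a_{\varsigma_k+1})$. We encode it by the indices
\[
j_k=\begin{cases}k&\text{if }\lambda_k<a_k,\\ k-1&\text{if }\lambda_k>a_k,\end{cases}
\qquad k=1,\ldots,n-1,\qquad j_n=n-1 .
\]
As in~\cite{RR2014}, we work with inverse quantities, and we set $\alpha_k=1/a_k$.

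\begin{defi}
A \emph{configuration} is a sequence
\[
\gamma_1>\gamma_2\ge\gamma_3>\gamma_4\ge\cdots\ge\gamma_{2n-1}>\gamma_{2n}=0.
\]
Its \emph{bands} are $B_k=[\gamma_{2k},\gamma_{2k-1}]$ for $1\le k\le n$. Its \emph{gaps} are $G_0=(\gamma_1,+\infty)$ and $G_k=(\gamma_{2k+1},\gamma_{2k})$ for $1\le k\le n-1$. The letter $E$ denotes both the configuration and the union of its bands. Given $Q$ and $\varsigma$, we say that $E$ is \emph{admissible} if no gap is empty and $\alpha_k$ is the common endpoint of $B_k$ and $G_{j_k}$ for all $k=1,\ldots,n$.
\end{defi}

Thus $B_n=[0,\alpha_n]$ and $G_k\subset(\alpha_{k+1},\alpha_k)$ in an admissible configuration. Admissible configurations correspond one-to-one to caustic parameters of type $\varsigma$: for $k<n$, the endpoints of $B_k$ are $\alpha_k$ and $1/\lambda_k$.

Let $R(x)=\prod_{i=1}^{2n}(x-\gamma_i)$, $\omega_0=1/2$, and $\omega_n=0$. The \emph{frequency} $\omega=(\omega_1,\ldots,\omega_{n-1})$ of the trajectories associated to an admissible configuration is the unique solution of
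\begin{equation}\label{eq:Frequency}
\sum_{j=0}^{n-1}(-1)^j\omega_j\int_{G_j}\frac{x^i\rmd x}{\sqrt{R(x)}}=0,\qquad i=0,\ldots,n-2.
\end{equation}
This is the definition of~\cite{CR2011}, written in the inverse variable. The next theorem can be found in~\cite{DR2006,CR2011,RR2014}.

\begin{thm}[Periods]\label{thm:Periods}
The trajectories are periodic if and only if $\omega$ is rational. In that case, write $2\omega_j=\widetilde m_j/m$ with the least common denominator $m$. Then $m$ is the elliptic period and $\widetilde m_0=m,\widetilde m_1,\ldots,\widetilde m_{n-1}$ are the elliptic winding numbers. The period is $m_0=m$ if $\widetilde m_{j_1},\ldots,\widetilde m_{j_n}$ are all even, and $m_0=2m$ otherwise. The winding numbers are $m_j=2m_0\omega_j$.
\end{thm}

The elliptic period is the period of the motion in Jacobi elliptic coordinates. The parity rule holds because the hyperplane $x_k=0$ is crossed $\widetilde m_{j_k}$ times in one elliptic period.

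Next, we recall some potential theory~\cite{Ransford}. Let $\mu_E$ be the equilibrium measure of $E$, and let $g_E(z)=\int\log|z-t|\rmd\mu_E(t)-\log\Capa E$ be its Green function. The \emph{heights} of a configuration are
\[
h_k=\max\{g_E(x):\gamma_{2k+1}\le x\le\gamma_{2k}\},\qquad k=1,\ldots,n-1.
\]
Note that $h_k>0$ if and only if $G_k\neq\emptyset$. We need four standard properties.
\begin{enumerate}
\item[(P1)] If $E'\subset E$, then $g_{E'}\ge g_E$, $\Capa E'\le\Capa E$, and $\mu_{E'}\ge\mu_E$ on $E'$.
\item[(P2)] The masses $\mu_E(B_k)$ and the heights $h_k$ depend continuously on the configuration.
\item[(P3)] If $E\subset[0,L]$, then $\mu_E(B_k)^2\log(L/|B_k|)\le\log(L/\Capa E)$.
\item[(P4)] If $T$ is a real polynomial of degree $m$ and $E=T^{-1}([-1,1])\subset\Rset$, then every interval that $T$ maps bijectively onto $[-1,1]$ has mass $1/m$; see~\cite{Totik2001}.
\end{enumerate}
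For (P2), squeeze a nearby configuration between the sets obtained by shrinking and enlarging all the bands. Their Green functions converge monotonically to $g_E$, hence uniformly on compact sets, and $\mu_E$ has no atoms. For (P3), observe that the right-hand side equals $\iint\log(L/|s-t|)\rmd\mu_E(s)\rmd\mu_E(t)$, whose integrand is non-negative.

Let $\Omega=\{\omega\in\Rset^{n-1}:1/2>\omega_1>\cdots>\omega_{n-1}>0\}$. To each configuration we attach the vector $\omega(E)\in\Omega$ given by
\[
2\omega_j(E)=\mu_E(B_{j+1}\cup\cdots\cup B_n),
\quad\text{so that}\quad
\mu_E(B_k)=2\big(\omega_{k-1}(E)-\omega_k(E)\big).
\]
The following result goes back to Marchenko and Ostrovskii~\cite{MO1975}; see also~\cite{EY2012}.

\begin{thm}[Comb maps]\label{thm:Comb}
Let $E$ be a configuration with heights $h$, and let $\omega=\omega(E)$. The function $\Theta_E(z)=\pi+\rmi\big(\int\log(z-t)\rmd\mu_E(t)-\log\Capa E\big)$ maps the upper half-plane conformally onto the comb
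\[
D(\omega,h)=\{\theta:0<\Re\theta<\pi,\ \Im\theta>0\}\setminus\bigcup_{k=1}^{n-1}[2\pi\omega_k,\,2\pi\omega_k+\rmi h_k].
\]
It extends continuously to the real line, where $\Theta_E(x)=\pi\mu_E((-\infty,x])+\rmi g_E(x)$. Conversely, every pair $(\omega,h)\in\Omega\times[0,\infty)^{n-1}$ comes from a configuration, which is unique up to a dilation.
\end{thm}

The bridge between both subjects is due to Dragovi\'{c} and Radnovi\'{c}~\cite{DR2019,DR2021}.

\begin{thm}[Frequencies]\label{thm:Frequencies}
The frequency of an admissible configuration $E$ is $\omega(E)$. Given $Q$ and $\varsigma$, different admissible configurations have different frequencies.
\end{thm}

The first claim is easy to check in our normalization. The integral of $\Theta_E(x)x^i/\sqrt{R(x)}$ over $\Rset$ vanishes for $i\le n-2$ by Cauchy's theorem, and its real part is $2\pi$ times the left-hand side of~(\ref{eq:Frequency}) with $\omega=\omega(E)$. The second claim also follows from Lemma~\ref{lem:Solving} below.

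\section{On the range of the frequency map}
\label{sec:Range}

In this section the ellipsoid is fixed. We show that the masses of the first $n-1$ bands can always be lowered, independently of each other. The effect of moving one endpoint on the masses is a classical tool; see~\cite{Totik2001}.

\begin{thm}\label{thm:Range}
Suppose that $Q$ has trajectories of type $\varsigma$ and frequency $\omega$. If $\omega'\in\Omega$ and
\[
\omega'_{k-1}-\omega'_k\le\omega_{k-1}-\omega_k,\qquad k=1,\ldots,n-1,
\]
then $Q$ has trajectories of type $\varsigma$ and frequency $\omega'$.
\end{thm}

\begin{proof}
Let $E^0$ be the admissible configuration with frequency $\omega$, and set $\delta_k=2(\omega'_{k-1}-\omega'_k)>0$. Let $\mathcal F$ be the family of admissible configurations $E$ such that $B_k\subset B_k^0$ and $\mu_E(B_k)\ge\delta_k$ for all $k<n$. It contains $E^0$, and it is parametrized by the lengths of $B_1,\ldots,B_{n-1}$. Since $\Capa E\ge\Capa[0,\alpha_n]$, property (P3) keeps these lengths away from zero. Hence $\mathcal F$ is compact, by (P2).

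Take $E\in\mathcal F$ of minimal total length. Suppose that $\mu_E(B_k)>\delta_k$ for some $k<n$, and move the free endpoint of $B_k$ slightly towards $\alpha_k$. This inequality persists by (P2), and the masses of the other bands do not decrease by (P1). This contradicts the minimality. Therefore $\mu_E(B_k)=\delta_k$ for all $k<n$, which means that $\omega(E)=\omega'$.
\end{proof}

As a first application, we reduce the existence of a given period to the existence of one frequency. Recall that the period is even when $j_1=0$.

\begin{cor}\label{cor:Cartesian}
Let $n\ge3$. Fix a type $\varsigma$ and a positive integer $m_0$, which is even if $j_1=0$. Let $J$ consist of $j_1,\ldots,j_n$, together with $0$ if $m_0$ is even. Set $d_k=2$ if $\{k-1,k\}\subset J$, and $d_k=1$ otherwise. Let $m_j=m_0-d_1-\cdots-d_j$.

Then $Q$ has trajectories of type $\varsigma$ and period $m_0$ if and only if $m_{n-1}>0$ and it has trajectories of type $\varsigma$ and frequency $\omega_j=m_j/2m_0$. In that case, it also has trajectories of type $\varsigma$ and period $m_0+2$.
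\end{cor}

\begin{proof}
The winding numbers $m'_j$ of any trajectory of type $\varsigma$ and period $m_0$ decrease strictly, and they are even for $j\in J$. Thus $m'_{k-1}-m'_k\ge d_k$. So $m_{n-1}\ge m'_{n-1}>0$, and Theorem~\ref{thm:Range} provides the frequency $\omega$.

Conversely, let us check that $\omega$ gives the period $m_0$. The set $J$ meets every pair $\{k-1,k\}$. By induction, $m_j$ is even if and only if $j\in J$. If some $d_k=1$, then the $m_j$ are the elliptic winding numbers, and the period is $m_0$ by Theorem~\ref{thm:Periods}. If all $d_k=2$, then the elliptic winding numbers are $m_0/2-j$, and both $1$ and $2$ belong to $\{j_1,\ldots,j_n\}$. One of the two corresponding numbers is odd, so the period is again $m_0$.

Finally, $m_0$ and $m_0+2$ give the same $d_k$, and $d_k/(m_0+2)<d_k/m_0$. The last claim follows from Theorem~\ref{thm:Range}.
\end{proof}

\section{A polynomial formulation of the existence conditions}
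\label{sec:Polynomial}

Fix the ellipsoid $Q$, the type $\varsigma$, and an integer $m\ge n$. Smaller elliptic periods are impossible, because each band has mass at least $1/m$.

\begin{defi}
A real polynomial $T$ is \emph{adapted} if $T(\alpha_k)=(-1)^{j_k}$ for $k=1,\ldots,n$, and there exist points $y_k\in(\alpha_{k+1},\alpha_k)$ such that $(-1)^kT(y_k)>1$ for $k=1,\ldots,n-1$.
\end{defi}

Let $\Xi$ be the set of vectors $\xi=(\xi_n,\ldots,\xi_m)$ with $\alpha_n>\xi_n>\cdots>\xi_m=0$. It is an open simplex of dimension $m-n$, and a single point when $m=n$. For $\xi\in\Xi$, let $T_\xi$ be the polynomial of degree at most $m$ defined by the $m+1$ conditions
\[
T_\xi(\alpha_k)=(-1)^{j_k}\quad(1\le k\le n),\qquad T_\xi(\xi_i)=(-1)^i\quad(n\le i\le m).
\]
We say that $\xi$ is \emph{stationary} if $T'_\xi(\xi_i)=0$ for $n\le i\le m-1$.

We denote by $\ell_u$ the Lagrange basis polynomial of the node $u$ in this interpolation problem. If $y$ is not a node, then the sign of $\ell_u(y)$ is $(-1)^N$, where $N$ is the number of nodes strictly between $u$ and $y$. In particular,
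\begin{equation}\label{eq:Signs}
(-1)^{i-k}\ell_{\xi_i}(y)>0\qquad\text{for } y\in(\alpha_{k+1},\alpha_k).
\end{equation}

\begin{lem}\label{lem:Stationary}
Stationary vectors exist for every ellipsoid. More precisely, fix $y\in(\alpha_n,\alpha_{n-1})$. The function $\Phi(\xi)=(-1)^{n-1}T_\xi(y)$ attains its minimum on $\Xi$, and its critical points are the stationary vectors.
\end{lem}

\begin{proof}
We may assume that $m>n$. By~(\ref{eq:Signs}) and $j_n=n-1$,
\[
\Phi(\xi)=\sum_{i=n}^m|\ell_{\xi_i}(y)|+|\ell_{\alpha_n}(y)|+\sum_{k=1}^{n-1}(-1)^{n-1+j_k}\ell_{\alpha_k}(y).
\]
The last sum is bounded on $\Xi$, since $0<y-\xi_i<\alpha_k-\xi_i$ for $k<n$. When $\xi$ approaches the boundary of $\Xi$, two of the nodes $\alpha_n,\xi_n,\ldots,\xi_m$ approach each other, while all nodes stay away from $y$. The corresponding terms $|\ell_u(y)|$ tend to $+\infty$. Hence $\Phi$ attains its minimum.

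Differentiating the interpolation conditions, we see that $\partial T_\xi/\partial\xi_i$ takes the value $-T'_\xi(\xi_i)$ at $\xi_i$ and vanishes at the other nodes. So it equals $-T_\xi'(\xi_i)\ell_{\xi_i}$. This proves the last claim, because $\ell_{\xi_i}(y)\neq0$.
\end{proof}

\begin{thm}\label{thm:Main}
Let $m\ge n$, and let $\xi^*\in\Xi$ be any stationary vector. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Q$ has periodic trajectories of type $\varsigma$ and elliptic period $m$.
\item[(ii)] $Q$ has periodic trajectories of type $\varsigma$ and elliptic winding numbers $m,m-1,\ldots,m-n+1$.
\item[(iii)] There is an adapted polynomial $T$ of degree at most $m$ such that $|T|\le1$ on $[0,\alpha_n]$.
\item[(iv)] $T_\xi$ is adapted for every $\xi\in\Xi$.
\item[(v)] $T_{\xi^*}$ is adapted.
\end{enumerate}
If they hold, then $\xi^*$ is the only stationary vector. Besides, the caustic parameters of the trajectories in (ii) are the inverses of the simple roots of $T_{\xi^*}^2-1$ other than $0,\alpha_1,\ldots,\alpha_n$.
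\end{thm}

\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(v) are trivial. The rest takes four steps.

\textit{Step 1: (i)$\Rightarrow$(ii).}
The masses of the bands are positive multiples of $1/m$. By Theorem~\ref{thm:Range}, the masses of $B_1,\ldots,B_{n-1}$ can all be lowered to $1/m$. The new frequency is $\omega_j=(m-j)/2m$.

\textit{Step 2: (ii)$\Rightarrow$(iii).}
Let $E$ be the corresponding configuration, and set $T=\cos\big(m(\pi-\Theta_E)\big)$. By Theorem~\ref{thm:Comb}, we have $T\in[-1,1]$ on $E$, $T=(-1)^j\cosh(mg_E)$ on the closure of $G_j$, and $T=(-1)^m\cosh(mg_E)$ on $(-\infty,0]$. Thus $T$ extends by reflection to a real entire function. Since $|T|\le e^{mg_E}=O(|z|^m)$, it is a polynomial of degree at most $m$. It is adapted, because $\alpha_k$ is an endpoint of $G_{j_k}$ and $\emptyset\neq G_k\subset(\alpha_{k+1},\alpha_k)$.

\textit{Step 3: (iii)$\Rightarrow$(iv).}
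We use a comparison in the manner of de la Vall\'{e}e Poussin. The polynomial $T_\xi-T$ vanishes at all the points $\alpha_k$, so
\[
T_\xi-T=\sum_{i=n}^m\big((-1)^i-T(\xi_i)\big)\ell_{\xi_i}.
\]
The $i$-th coefficient is zero or has sign $(-1)^i$, since $|T(\xi_i)|\le1$. By~(\ref{eq:Signs}), $(-1)^kT_\xi\ge(-1)^kT$ on $(\alpha_{k+1},\alpha_k)$. Hence $T_\xi$ is adapted.

\textit{Step 4: (v)$\Rightarrow$(ii).}
Write $T=T_{\xi^*}$. Take $y_1,\ldots,y_{n-1}$ as in the definition of adapted polynomial, and set $y_k=\xi^*_k$ for $n\le k\le m$. Then
\[
0=y_m<\cdots<y_1,\qquad(-1)^kT(y_k)\ge1 .
\]
So $T$ has a root $z_k\in(y_{k+1},y_k)$ for $k=1,\ldots,m-1$. As $\deg T\le m$, all its roots are real. There is also a root $z_0>y_1$. Otherwise $|T|$ would increase on $[y_1,+\infty)$, whereas $|T(\alpha_1)|=1<|T(y_1)|$.

Therefore $T$ has degree $m$ and simple roots $z_{m-1}<\cdots<z_0$. It has exactly one critical point in each interval $(z_k,z_{k-1})$, and no others. That interval contains $y_k$. If $k<n$, the critical value has modulus greater than one. If $k\ge n$, the critical point is $\xi^*_k$ and the critical value is $(-1)^k$.

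Set $y_0=+\infty$. It follows that there are intervals $L_k\subset[y_k,y_{k-1}]$, for $k=1,\ldots,m$, that $T$ maps bijectively onto $[-1,1]$. The value of $T$ is $(-1)^k$ at the left end of $L_k$ and $(-1)^{k-1}$ at its right end. Counting preimages, $E:=T^{-1}([-1,1])=L_1\cup\cdots\cup L_m$. The left end of $L_m$ is $0$. The intervals $L_{k+1}$ and $L_k$ meet at $\xi^*_k$ when $k\ge n$, and they are separated by $y_k$ when $k<n$. So $E$ is a configuration without empty gaps, whose bands are $B_k=L_k$ for $k<n$ and $B_n=L_n\cup\cdots\cup L_m$.

For $k\le n$, we know that $\alpha_k\in(y_k,y_{k-1})$ and $T(\alpha_k)=(-1)^{j_k}$. Thus $\alpha_k$ is the left end of $L_k$ if $j_k=k$, and its right end if $j_k=k-1$. This shows that $E$ is admissible. By (P4), its frequency is $\omega_j=(m-j)/2m$, so (ii) holds.

Finally, the simple roots of $T^2-1$ are the endpoints of the bands, which gives the caustic parameters. By (iv), Step 4 applies to every stationary vector, and by Theorem~\ref{thm:Frequencies} it always produces the same $E$. This $E$ determines the vector, because $\mu_E([0,\xi^*_i])=(m-i)/m$.
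\end{proof}

Both possible answers have an elementary certificate. One polynomial as in (iii) proves existence, and one non-adapted $T_\xi$ proves non-existence.

\begin{cor}\label{cor:Ray}
For every ellipsoid $Q$ and every type $\varsigma$, there is an integer $m_\varsigma(Q)\ge n$ such that the elliptic periods of the trajectories of type $\varsigma$ are exactly the integers $m\ge m_\varsigma(Q)$.
\end{cor}

\begin{proof}
Condition (iii) persists when $m$ increases. Condition (ii) holds for large $m$, by Theorem~\ref{thm:Range} applied to any admissible configuration.
\end{proof}

\section{Existence conditions in the minimal cases}
\label{sec:Minimal}

Set $W(x)=x\prod_{k=1}^n(x-\alpha_k)$. When $m=n$ there are no free nodes, and Theorem~\ref{thm:Main} reads as follows.

\begin{cor}
$Q$ has trajectories of type $\varsigma$ and elliptic period $n$ if and only if the polynomial
\[
T(x)=W(x)\left(\frac{(-1)^n}{W'(0)\,x}+\sum_{k=1}^n\frac{(-1)^{j_k}}{W'(\alpha_k)(x-\alpha_k)}\right)
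\]
is adapted.
\end{cor}

\begin{example}
The type considered in~\cite{RR2014} is the one with $j_k\equiv n-1\pmod 2$ for all $k$. Then $T=(-1)^n(2\Pi-1)$, where $\Pi(x)=\prod_k(1-a_kx)$. This polynomial is adapted if and only if all the local maxima of $\Pi$ exceed one. Equivalently, all the roots of $\Pi-1$ are real and simple. The change $x=1/t$ gives the criterion of Ram\'{\i}rez-Ros on $t^n-\prod_k(t-a_k)$.
\end{example}

The smallest possible period is $m_0=n+1$, and it forces the caustic type~\cite{DR2019}. We can now tell which ellipsoids have it.

\begin{cor}\label{cor:MinimalPeriod}
Let $M_k$ be the maximum of $|W|$ on $[\alpha_{k+1},\alpha_k]$, where $\alpha_{n+1}=0$. Then $Q$ has trajectories of period $n+1$ if and only if $M_k>M_n$ for all $k$ such that $1\le k<n$ and $k\equiv n\pmod2$.
\end{cor}

\begin{proof}
The winding numbers decrease strictly and $m_{n-1}$ is even, so they must be $n+1,n,\ldots,2$. By Theorem~\ref{thm:Periods}, the period is $n+1$ if and only if these are the elliptic winding numbers and $j_k\equiv n+1\pmod2$ for all $k$. We apply Theorem~\ref{thm:Main} to this type with $m=n+1$. Here
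\[
T_\xi=(-1)^{n+1}\big(1-2W/W(\xi_n)\big),
\]
and $\xi$ is stationary when $W'(\xi_n)=0$, that is, when $|W(\xi_n)|=M_n$. The quotient $W/W(\xi_n)$ has sign $(-1)^{n-k}$ on $(\alpha_{k+1},\alpha_k)$. On that interval, $(-1)^kT_\xi$ therefore equals $1+2|W|/M_n$ if $n-k$ is odd, and $2|W|/M_n-1$ if $n-k$ is even.
\end{proof}

\section{Existence conditions in the general case}
\label{sec:General}

We now fix a type $\varsigma$ and an arbitrary frequency $\omega\in\Omega$, and let the ellipsoid vary. The \emph{shape} of $Q$ is the vector $r\in(1,\infty)^{n-1}$ with entries
\[
r_k=a_{k+1}/a_k=\alpha_k/\alpha_{k+1}.
\]
Let $U=U(\varsigma,\omega)$ be the set of shapes of the ellipsoids that have trajectories of type $\varsigma$ and frequency $\omega$. Inequalities between vectors are understood componentwise.

For $h\in[0,\infty)^{n-1}$, let $E(h)$ be the configuration with $\omega(E(h))=\omega$, heights $h$, and $\gamma_1=1$. The use of heights as coordinates for deformations with constant frequency appears in~\cite{DS}. We mark one endpoint in each band: $p_k(h)=\gamma_{2k}$ if $j_k=k$, and $p_k(h)=\gamma_{2k-1}$ if $j_k=k-1$. Define
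\[
\rho_k(h)=p_k(h)/p_{k+1}(h),\qquad k=1,\ldots,n-1.
\]
Some dilation of $E(h)$ is admissible for $Q$ if and only if all $h_k>0$ and $\rho(h)=r$. Hence
\begin{equation}\label{eq:Image}
U=\rho\big((0,\infty)^{n-1}\big).
\end{equation}

\begin{lem}\label{lem:Proper}
The map $\rho$ is continuous on $[0,\infty)^{n-1}$, and $\max_kh_k\le\log\big(4\prod_k\rho_k(h)\big)$.
\end{lem}

\begin{proof}
Write $E=E(h)$ and $H=\max_kh_k$. We have $g_E\le H$ on $[0,1]$, so $g_E\le H+g_{[0,1]}$ everywhere by the maximum principle. Letting $z\to\infty$ gives $\Capa E\ge e^{-H}/4$. By (P3), the lengths of the bands stay away from zero while $h$ stays bounded. Thus, if $h^{(l)}\to h$, every limit point of the endpoints of $E(h^{(l)})$ is a configuration. It equals $E(h)$, by (P2) and the uniqueness in Theorem~\ref{thm:Comb}. This proves the continuity.

The bounded gaps lie in $[p_n,p_1]$. There, (P1) gives
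\[
g_E(x)\le g_{[0,p_n]}(x)=\operatorname{arccosh}(2x/p_n-1)\le\log(4p_1/p_n),
\]
and $p_1/p_n=\prod_k\rho_k(h)$.
\end{proof}

The key fact is that raising one slit of the comb increases one ratio and does not increase any other.

\begin{lem}\label{lem:Monotone}
Suppose that $h'_k>h_k$ and $h'_i=h_i$ for all $i\neq k$. Then
\[
\rho_i(h')\le\rho_i(h)\quad\text{for all }i\neq k,\qquad\prod_{i=1}^{n-1}\rho_i(h')>\prod_{i=1}^{n-1}\rho_i(h).
\]
\end{lem}

\begin{proof}
Primes denote the objects associated to $E(h')$. The comb $D(\omega,h')$ is obtained by removing a vertical segment from $D(\omega,h)$. So $\varphi=\Theta_{E(h)}^{-1}\circ\Theta_{E(h')}$ maps the upper half-plane into itself. It is continuous up to the real line, it is real outside $G'_k$, and it is not real on the whole of $G'_k$. It maps each band $B'_i$ increasingly onto $B_i$. In particular, $\varphi(0)=0$ and $\varphi(p'_i)=p_i$.

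By the Nevanlinna representation, $\varphi(z)=\kappa z+\kappa_0+\int(t-z)^{-1}\rmd\sigma(t)$ with real constants $\kappa$ and $\kappa_0$. Here $\rmd\sigma=\pi^{-1}\Im\varphi(t)\rmd t$ is a non-zero positive measure on $G'_k\subset(0,\infty)$. Since $\varphi(0)=0$,
\[
\psi(z):=\frac{\varphi(z)}{z}=\kappa+\int_{G'_k}\frac{\rmd\sigma(t)}{t(t-z)}.
\]
Thus $\psi$ is increasing on each component of $\Rset\setminus G'_k$. It is greater than $\kappa$ on the left component and smaller than $\kappa$ on the right one. These properties hold at the endpoints of $G'_k$ too, by continuity and monotonicity.

The points $p'_1,\ldots,p'_k$ lie in the right component, and $p'_{k+1},\ldots,p'_n$ lie in the left one. Therefore
\[
\frac{\rho_i(h)}{\rho_i(h')}=\frac{\psi(p'_i)}{\psi(p'_{i+1})}\ge1\quad(i\neq k),\qquad
\prod_{i=1}^{n-1}\frac{\rho_i(h)}{\rho_i(h')}=\frac{\psi(p'_1)}{\psi(p'_n)}<1.\qedhere
\]
\end{proof}

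The order arguments that follow are familiar from the theory of M-functions and of complementarity problems~\cite{Rheinboldt1970,Tamir1974}. We say that $h$ is \emph{supported in} a set $I\subset\{1,\ldots,n-1\}$ if $h_k=0$ for all $k\notin I$.

\begin{lem}\label{lem:Solving}
\begin{enumerate}
\item[(a)] If $\rho_k(h)\le\rho_k(h')$ for every $k$ such that $h_k>0$, then $h\le h'$. In particular, $\rho$ is injective.
\item[(b)] Let $h^0$ be supported in $I$, with $\rho_k(h^0)\le r_k$ for all $k\in I$. Then there is a unique $h$ supported in $I$ such that $\rho_k(h)=r_k$ for all $k\in I$. It satisfies $h\ge h^0$, and $h_k>h_k^0$ whenever $k\in I$ and $\rho_k(h^0)<r_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $K=\{k:h_k>h'_k\}$ is not empty. Move from $h'$ to $h$ one coordinate at a time, and follow the product $\prod_{k\in K}\rho_k$ with Lemma~\ref{lem:Monotone}. When a coordinate in $K$ is raised, the full product increases strictly and the factors outside $K$ do not increase. So the product over $K$ increases strictly. When a coordinate outside $K$ is lowered, no factor in $K$ decreases. Hence $\prod_{k\in K}\rho_k(h)>\prod_{k\in K}\rho_k(h')$. This contradicts the hypothesis, since $h_k>0$ for $k\in K$.

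(b) Uniqueness follows from (a). Let $\mathcal K$ be the set of all $h\ge h^0$ supported in $I$ such that $\rho_k(h)\le r_k$ for $k\in I$. It is closed and contains $h^0$. By Lemma~\ref{lem:Monotone},
\begin{equation}\label{eq:Unmoved}
h\ge h^0\ \text{ and }\ h_k=h^0_k\quad\Longrightarrow\quad\rho_k(h)\le\rho_k(h^0).
\end{equation}
So all the functions $\rho_k$ are bounded on $\mathcal K$, and $\mathcal K$ is compact by Lemma~\ref{lem:Proper}. Let $h$ maximize $\sum_kh_k$ on $\mathcal K$. If $\rho_k(h)<r_k$ for some $k\in I$, then we could raise $h_k$ slightly without leaving $\mathcal K$, by Lemmas~\ref{lem:Proper} and~\ref{lem:Monotone}. Thus $\rho_k(h)=r_k$ for all $k\in I$. The last claim follows from~(\ref{eq:Unmoved}).
\end{proof}

\begin{thm}\label{thm:General}
For every type $\varsigma$ and every frequency $\omega\in\Omega$, the following statements hold.
\begin{enumerate}
\item[(i)] The set $U$ is open, and $\rho$ is a homeomorphism from $[0,\infty)^{n-1}$ onto its closure. The boundary of $U$ is the image of the faces $\{h_k=0\}$.
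\item[(ii)] If $r\in U$ and $r'\ge r$, then $r'\in U$.
\item[(iii)] Given a shape $r$, start with $I_0=\emptyset$ and $h^0=0$. For $i=1,\ldots,n-1$, choose, if possible, any index $k_i\notin I_{i-1}$ such that
\begin{equation}\label{eq:Test}
r_{k_i}>\rho_{k_i}(h^{i-1}).
\end{equation}
Set $I_i=I_{i-1}\cup\{k_i\}$. Let $h^i$ be the vector supported in $I_i$ such that $\rho_k(h^i)=r_k$ for all $k\in I_i$; it exists and is unique. If all $n-1$ choices can be made, then $r\in U$. If at some step no choice is possible, then $r\notin U$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Lemmas~\ref{lem:Proper} and~\ref{lem:Solving}, the map $\rho$ is continuous, proper, and injective. So it is a homeomorphism onto a closed set. The claims follow from~(\ref{eq:Image}) and invariance of domain.

(ii) Write $r=\rho(h^0)$, where all entries of $h^0$ are positive. Lemma~\ref{lem:Solving}(b), with $I=\{1,\ldots,n-1\}$, gives $h\ge h^0$ such that $\rho(h)=r'$.

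(iii) We apply Lemma~\ref{lem:Solving}(b) to $h^{i-1}$ and $I_i$. By induction, $h^i$ exists, is unique, and has positive entries on $I_i$. If all the choices can be made, then $r=\rho(h^{n-1})\in U$.

If the process stops at step $i$, then $r\le\rho(h^{i-1})$. By Lemma~\ref{lem:Solving}(a), any solution of $\rho(h)=r$ satisfies $h\le h^{i-1}$. Since $h^{i-1}$ has a zero entry, so does $h$. Hence $r\notin U$.
\end{proof}

The set $E(h^{i-1})$ consists of $i$ intervals. So the $i$-th inequality~(\ref{eq:Test}) only involves a curve of genus $i-1\le n-2$, and the caustics of $Q$ need not be computed.

The first inequality is elementary. Indeed, $E(0)=[0,1]$ and $x=\sin^2(\Theta_{E(0)}(x)/2)$. Therefore $p_k(0)=\sin^2\pi\omega_{j_k}$, and
\[
r_k^*:=\rho_k(0)=\frac{\sin^2\pi\omega_{j_k}}{\sin^2\pi\omega_{j_{k+1}}}.
\]

\begin{cor}\label{cor:Bounds}
\begin{enumerate}
\item[(a)] If $a_{k+1}/a_k>r^*_k$ for all $k$, then $Q$ has trajectories of type $\varsigma$ and frequency $\omega$.
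\item[(b)] If $Q$ has such trajectories, then $a_n/a_1>\sin^2\pi\omega_{j_1}/\sin^2\pi\omega_{n-1}$.
\end{enumerate}
The constant in (b) cannot be raised, and no constant $r_k^*>1$ in (a) can be lowered.
\end{cor}

\begin{proof}
Part (a) is Lemma~\ref{lem:Solving}(b) with $h^0=0$ and $I=\{1,\ldots,n-1\}$. For part (b), Lemma~\ref{lem:Monotone} gives $a_n/a_1=\prod_k\rho_k(h)>\prod_kr_k^*$. The shapes $(1+\varepsilon)r^*$ satisfy (a) and approach equality in (b). If we replace their $k$-th entry by a fixed number in $(1,r^*_k)$, then they violate the inequality in (b) for small $\varepsilon$.
\end{proof}

\begin{cor}\label{cor:PeriodBounds}
Let $m\ge n$.
\begin{enumerate}
\item[(a)] The infimum of $a_n/a_1$ over the ellipsoids with trajectories of type $\varsigma$ and elliptic period $m$ is
\[
\frac{\cos^2(j_1\pi/2m)}{\cos^2\big((n-1)\pi/2m\big)},
\]
and it is not attained. In particular, every elliptic period $m$ of $Q$ satisfies
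\[
m>\frac{\pi}{2}\sqrt{\frac{n(n-2)}{\log(a_n/a_1)}}.
\]
\item[(b)] If $a_{k+1}/a_k>1/\sin^2(\pi/2m)$ for all $k$, then exactly $2^{n-1}\binom{m-1}{n-1}$ sets of caustics give trajectories whose elliptic period divides $m$. No ellipsoid has more.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Theorem~\ref{thm:Main}, it suffices to apply Corollary~\ref{cor:Bounds} to $\omega_j=(m-j)/2m$. For the last inequality, note that $j_1\le1$ and that $-\log\cos^2u-u^2$ increases on $[0,\pi/2)$. This gives $\log(a_n/a_1)>\big((n-1)^2-1\big)(\pi/2m)^2$.

(b) There are $2^{n-1}$ types, and $\binom{m-1}{n-1}$ frequencies $\omega\in\Omega$ such that $2m\omega$ has integer entries. Each pair occurs at most once, by Theorem~\ref{thm:Frequencies}. All of them occur under the stated hypothesis, because $r^*_k\le1/\sin^2(\pi/2m)$.
\end{proof}

\section{The planar and spatial cases}
\label{sec:Low}

For $n=2$, the test~(\ref{eq:Test}) has a single step and gives the known answer~\cite{CR2011}. Every frequency occurs with an ellipse as caustic. The frequency $\omega_1$ occurs with a hyperbola if and only if $a_1/a_2<\sin^2\pi\omega_1$.

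For $n=3$, we write $(a_1,a_2,a_3)=(c,b,a)$. The letters E, H1, and H2 stand for ellipsoids and hyperboloids of one and two sheets. The types EH1, H1H1, EH2, and H1H2 have $(j_1,j_2)=(1,2)$, $(0,2)$, $(1,1)$, and $(0,1)$, respectively. Given a union $F$ of two disjoint intervals, let $N(x)=\mu_F([0,x])/2$.

\begin{pro}\label{pro:Spatial}
A triaxial ellipsoid has trajectories with a given type and frequency $(\omega_1,\omega_2)\in\Omega$ if and only if the conditions in some row of Table~\ref{tab:Spatial} for that type hold. Whenever the first condition holds, the set $F$ exists and is unique.
\end{pro}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lllll}
\hline
Type & First condition & Set $F$ & Determined by & Second condition\\
\hline
EH1 & none & $[0,\frac1a]\cup[\frac1b,y]$ & $N(\frac1a)=\omega_2$ & $N(\frac1c)>\omega_1$\\
H1H1 & none & $[0,\frac1a]\cup[\frac1b,y]$ & $N(\frac1a)=\omega_2$ & $\frac1c>y$\\
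EH2 & none & $[0,\frac1b]\cup[\frac1c,y]$ & $N(\frac1b)=\omega_1$ & $N(\frac1a)<\omega_2$\\
H1H2 & $\frac cb<\sin^2\pi\omega_1$ & $[0,\frac1b]\cup[y,\frac1c]$ & $N(\frac1b)=\omega_1$ & $N(\frac1a)<\omega_2$\\
H1H2 & $\frac ba<\frac{\sin^2\pi\omega_2}{\sin^2\pi\omega_1}$ & $[0,\frac1a]\cup[y,y']$ & $N(\frac1a)=\omega_2$, $N(\frac1b)=\omega_1$ & $\frac1c>y'$\\
\hline
\end{tabular}
\caption{\label{tab:Spatial}Existence conditions for an arbitrary frequency in the spatial case.}
\end{table}

\begin{proof}
The two conditions in each row are the inequalities~(\ref{eq:Test}), and $F$ is a dilation of $E(h^1)$. We have $r_2^*=1$ for EH1 and H1H1, so we can always choose $k_1=2$. We have $r_1^*=1$ for EH2, so we can always choose $k_1=1$. The two rows for H1H2 correspond to $k_1=1$ and $k_1=2$.
\end{proof}

\begin{example}
By Theorem~\ref{thm:Main}, the elliptic period four occurs if and only if the frequency $(3/8,1/4)$ does. For the first two rows of Table~\ref{tab:Spatial}, set $P(x)=2(1-ax)(1-bx)-1$. Then
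\[
F=P^{-1}([-1,1])=[0,1/a]\cup[1/b,1/a+1/b],
\]
and $N=3/8$ at the larger root of $P$. So there are trajectories with elliptic period four and type EH1 if and only if
\[
2(a-c)(b-c)>c^2,
\]
and with type H1H1 if and only if $c<ab/(a+b)$. The second condition was found in~\cite{CR2011,RR2014} for the winding numbers $(4,3,2)$. It is the case $n=3$ of Corollary~\ref{cor:MinimalPeriod}.
\end{example}

\end{document}
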